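\documentclass[aps,prd,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\sig}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Emergent 4-dimensional Einstein gravity from the undeformed spin foam action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin foam models provide a path integral for loop quantum gravity, but their real stationary points at large spins are flat. Existing derivations of gravitons from the EPRL model deform the spin sum or take the Barbero-Immirzi parameter $\gamma$ small, and they assume that certain Hessians are invertible. We show that none of this is needed. We study the undeformed EPRL action at fixed $\gamma$, in Euclidean and Lorentzian signature, on any periodic triangulation of spacing $a$, and determine all zero modes of its Hessian on a flat background. A smooth metric perturbation is a limit of exact solutions of the linearized spin foam equations if and only if it solves the linearized Einstein equation. In Lorentzian signature the two helicities are damped at order $a^2$, and the Gaussian covariance converges to the Feynman propagator, including its $i0$. Beyond linear order, the violation of the spin foam equations by a smooth metric can be removed at leading order, by a small complex shift of the variables, if and only if the metric solves the full vacuum Einstein equation. On the hypercubic triangulation the violation then drops from $a^2$ to $a^4$. These results concern the stationary phase equations. Convergence of the state sum and existence of exact nonlinear solutions remain open.
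\end{abstract}

\maketitle

\section{Introduction}

Spin foam models (SFMs) assign amplitudes to triangulated spacetimes and serve as the path integral of loop quantum gravity. The most studied one is the Engle-Pereira-Rovelli-Livine/Freidel-Krasnov (EPRL/FK) model \cite{EPRL,FK}. At large fixed spins its nondegenerate critical points are simplicial geometries weighted by the Regge action \cite{BarrettE,BarrettL,CF,HZ}. When the spins are varied too, real critical points with small deficit angles must be exactly flat \cite{Bonzom,HK}. This flatness problem is expected to recede when the triangulation is refined \cite{ADH,ER}. The question is whether the Einstein equation then takes its place.

Han, Huang and Zipfel \cite{HHZ}, following \cite{Han17}, obtained linearized Einstein solutions from the Euclidean model on a triangulated hypercubic lattice. They inserted a Gaussian regulator $\delta$ into the spin sum, treated its effect perturbatively, and assumed a nondegenerate Hessian. Curved geometries were later found at complex critical points of the undeformed action on small complexes \cite{HHLQ,HLQ}. Most recently, Han \cite{Han26} derived a quadratic effective action for the Lorentzian model on a fixed triangulation. Its leading term at small $\gamma$ is the Regge action, which describes gravitons at long wavelength. Invertibility of the relevant Hessians is a working hypothesis there, tested numerically in \cite{Qu26}. Another recent route obtains the Regge equations by adding a constraint to the model \cite{BDS}. For the simpler area Regge action, Dittrich \cite{Dittrich} and Dittrich and Kogios \cite{DK} found by computer algebra on particular lattices that the non-metric variables have masses at the lattice scale, so that linearized gravity survives at long wavelength. Lorentzian dispersion relations for length and area Regge calculus are computed in \cite{WA}.

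In this paper we work with the EPRL action itself, at fixed $\gamma$, in both signatures and on any periodic triangulation (with spacelike tetrahedra in the Lorentzian case). We use no regulator and no hypothesis on the Hessian. Theorem \ref{zero} finds all zero modes on a flat background. Theorem \ref{nonlinear} shows that the \emph{nonlinear} Einstein tensor is precisely the part of the flatness constraint that a small shift of the variables cannot remove. Theorem \ref{linear} identifies the smooth limits of exact solutions of the linearized equations with the smooth solutions of linearized gravity. Theorem \ref{feynman} shows that the real part of the Lorentzian action selects the Feynman propagator.

Several ingredients are borrowed. The sign of the real part of the action was used to control the Hessian of a single 4-simplex by Kami\'nski and Sahlmann \cite{KS}. The elimination of lattice-scale modes follows the mechanism of \cite{Dittrich,DK}. The averaging of deficit angles goes back to \cite{Regge,CMS,BW}, and the need to average residuals in Regge calculus was pointed out in \cite{Brewin,Miller}. The use of a cell problem and its solvability condition is the standard method of homogenization \cite{BLP}. As in \cite{HHZ}, we work near one branch of uniformly oriented geometries.

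\section{Spin foam models}

Let $\ck$ be a triangulation of $\R^4$ by affine simplices, invariant under $\Z^4$. We write $\sig,\tau,f,e$ for its 4-simplices, tetrahedra, triangles and edges, and assign them periodically to cells labelled by $\Z^4$. A cell contains finitely many simplices, among them $n_v$ vertices. We set
\begin{equation}
\nu=2\ \text{ if $\ck$ is invariant under }x\mapsto-x,\qquad \nu=1\ \text{ otherwise}.
\end{equation}
The hypercubic triangulation of \cite{HHZ} has $\nu=2$.

A constant metric on $\R^4$ is \emph{admissible} if it is positive definite (Euclidean model), or if it has signature $(-+++)$ and makes all tetrahedra spacelike (Lorentzian model). The latter is easily arranged on any compact coordinate region in which $x^0$ is a time function. One places $\ck$ so that no tetrahedron is parallel to $\partial_0$ and compresses it along $\partial_0$.

Orient the simplices periodically, with every $\sig$ oriented as $\R^4$. Let $\kappa_{\sig\tau f}=\pm1$ be the product of the incidence numbers of $(\sig,\tau)$ and $(\tau,f)$. The two tetrahedra of $\sig$ that contain $f$ have opposite $\kappa$. We call them $\tau$ ($\kappa=1$) and $\tau'$ ($\kappa=-1$).

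After Poisson summation over the spins $J_f$, the term of the amplitude with vanishing Poisson integers has the integrand $e^{\lambda S}$, up to measure factors, where
\begin{equation}
S=\frac1\gamma\sum_f\alpha_fF_f[X],\qquad \gamma J_f=\lambda\alpha_f,\qquad \lambda=\frac{a^2}{\ell_P^2}.
\end{equation}
Here $\ell_P^2=8\pi G_N\hbar$ and $\alpha_f$ is the area in lattice units. The variables $X$ include unit spinors $\xi_{\tau f}$ modulo phase, with normals $n_{\tau f}=\langle\xi_{\tau f},\vec\sigma\xi_{\tau f}\rangle$, and group elements $g_{\sig\tau}$. In the Euclidean model \cite{BarrettE,CF}, $0<\gamma<1$, $g=(g^+,g^-)\in\mathrm{Spin}(4)$ and
\begin{equation}
F_f=\sum_\pm(1\pm\gamma)\ln\prod_{\sig\supset f}\langle g^\pm_{\sig\tau}\xi_{\tau f},g^\pm_{\sig\tau'}\xi_{\tau'f}\rangle .\label{FE}
\end{equation}
In the Lorentzian model \cite{BarrettL,HZ,HLQ}, $\gamma>0$, $g\in\mathrm{SL}(2,\C)$, there are further variables $z_{\sig f}\in\mathbb{CP}^1$, and
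\begin{equation}
F_f=2\ln\prod_{\sig\supset f}\frac{\langle\xi_{\tau f},Z_{\sig\tau f}\rangle\langle Z_{\sig\tau'f},\xi_{\tau'f}\rangle}{\|Z_{\sig\tau f}\|^{1+i\gamma}\|Z_{\sig\tau'f}\|^{1-i\gamma}},\qquad Z_{\sig\tau f}=g_{\sig\tau}^\dagger z_{\sig f}.\label{FL}
\end{equation}
The products will always be close to $1$, and $\ln$ is the principal branch.

The action has an SU(2) gauge symmetry at each $\tau$, and a Spin(4) or $\mathrm{SL}(2,\C)$ gauge symmetry at each $\sig$. We fix both locally and periodically. In each $\tau$ we put one normal on the third axis and a second one in a fixed half-plane. In each $\sig$ we set one $g_{\sig\tau}$ to $1$.

Given a real configuration $\Phi$ and a tangent vector $w$, we denote by $\Phi+w$ the configuration obtained by shifting the $\alpha_f$ linearly and the other variables by their exponential maps. The action extends holomorphically to complex $w$ with $\sup|w|\le r_0$, for a small $r_0$. We write
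\begin{equation}
E(w)=\partial_wS(\Phi+w),\qquad H=\partial^2_wS(\Phi+w)\big|_{w=0}.
\end{equation}
Each component of $E$ involves only a bounded number of neighboring cells, so these objects make sense on the infinite lattice. The \emph{spin foam equations} are $E(w)=0$, and their solutions are the complex critical points of \cite{HHLQ}. Covectors are written as pairs, with the $\alpha$-components first and the $X$-components second.

\section{Critical equations and geometrical correspondence}

\subsection{Regge configurations}

For real variables, $\re F_f$ is a combination with positive coefficients of terms $\ln|\langle\zeta,\zeta'\rangle|$ with unit spinors $\zeta,\zeta'$. Hence $\re S\le0$, with equality exactly when
\begin{equation}
g^\pm_{\sig\tau}\xi_{\tau f}\propto g^\pm_{\sig\tau'}\xi_{\tau'f}\quad\text{(Euclidean)},\qquad Z_{\sig\tau f}\propto\xi_{\tau f}\ \text{ for all }f\subset\tau\subset\sig\quad\text{(Lorentzian)}.\label{glue}
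\end{equation}
Each term has a nondegenerate maximum as a function of the distance between $\zeta$ and $\zeta'$ in $\mathbb{CP}^1$. At a solution of Eq.~\eqref{glue} we therefore have
\begin{equation}
H=-\ca+i\cb,\qquad \ca=C^TC,\label{AB}
\end{equation}
where $\ca,\cb$ are real symmetric, and $C$ is the linearization of Eq.~\eqref{glue} multiplied by positive weights.

We recall the first variations at a solution of Eq.~\eqref{glue} \cite{BarrettE,BarrettL}. The two terms containing a given $\xi_{\tau f}$ have opposite variations, so $\partial_\xi S=0$. In the Euclidean model, $\delta g^\pm_{\sig\tau}=ig^\pm_{\sig\tau}\,y\cdot\vec\sigma$ changes $F_f$ by $-i(1\pm\gamma)\kappa_{\sig\tau f}\,y\cdot n_{\tau f}$. In the Lorentzian model the factor of $\sig$ in Eq.~\eqref{FL} contributes
\begin{equation}
\delta F_f=2i\im\big[(1-i\gamma)(\beta_\tau-\beta_{\tau'})\big],\qquad \beta_\tau=\frac{\langle Z_{\sig\tau f},\delta Z_{\sig\tau f}\rangle}{\|Z_{\sig\tau f}\|^2}.
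\end{equation}
For $\delta g_{\sig\tau}=g_{\sig\tau}(y\cdot\vec\sigma)^\dagger$ with $y\in\C^3$ we get $\beta_\tau=y\cdot n_{\tau f}$. For a variation of $z_{\sig f}$ we get $\beta_\tau=\langle g_{\sig\tau}Z_{\sig\tau f}/\|Z_{\sig\tau f}\|^2,\delta z_{\sig f}\rangle$. The first argument here represents the point $g_{\sig\tau}\xi_{\tau f}\in\mathbb{CP}^1$ in the affine chart $\langle\cdot,z_{\sig f}\rangle=1$. So $\partial_gS$ and $\partial_zS$ are injective linear functions of the mismatches in
\begin{equation}
\sum_{f\subset\tau}\kappa_{\sig\tau f}\alpha_fn_{\tau f}=0,\qquad g_{\sig\tau}\xi_{\tau f}\propto g_{\sig\tau'}\xi_{\tau'f}\quad\text{(the latter Lorentzian only)}.\label{closure}
\end{equation}

Let $N_0=(1,0,0,0)$, and define $N_{\sig\tau}=g_{\sig\tau}\cdot N_0$ and $B_{\sig\tau f}=\alpha_f\,g_{\sig\tau}\cdot *(N_0\wedge n_{\tau f})$. In the Euclidean model the vectors $g^\pm n$ are the directions of the two chiral parts of $B$. In the Lorentzian model the spinors $g\xi$ and $(g^\dagger)^{-1}\xi$ encode the ordered pair of null normals to the plane of $B$. These data parametrize $B/\alpha$ smoothly and invertibly. Thus Eqs.~\eqref{glue} and \eqref{closure} are equivalent, also after linearization, to
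\begin{equation}
B_{\sig\tau f}=B_{\sig\tau'f}=:B_{\sig f},\qquad \sum_{f\subset\tau}\kappa_{\sig\tau f}B_{\sig f}=0,\label{biv}
\end{equation}
supplemented by $z_{\sig f}\propto(g_{\sig\tau}^\dagger)^{-1}\xi_{\tau f}$ in the Lorentzian model.

Now let $\ell$ be a set of edge lengths that is locally close to the lengths of a constant admissible metric, with areas $A_f$ and deficit angles $\eps_f$. The holonomy around $f$ is a rotation or boost by $\eps_f$ in the normal plane. We sign $\eps_f$ as the integrated Gauss curvature of that plane. Choose a unit normal for each $\tau$, future-pointing in the Lorentzian case and on a periodically chosen side in the Euclidean case. Give each $\sig$ and $\tau$ an oriented (and time-oriented) orthonormal frame, with this normal as the zeroth vector at $\tau$. The gauge conditions fix the frames. Set $\alpha_f=A_f$, let $n_{\tau f}$ be the unit normal of the oriented triangle $f$ in $\tau$, and let $g_{\sig\tau}$ lift the change of frame. For a constant metric we choose lifts $g_{\sig\tau}=\Lambda_\sig^{-1}\Lambda_\tau$, which have trivial holonomies, and we extend them by continuity. This defines the \emph{Regge configuration} $\Phi(\ell)$, a local and smooth function of $\ell$.

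\begin{Lemma}\label{regge}
At $\Phi(\ell)$, for every variation $\delta\ell$,
\begin{equation}
E(0)=(i\eps,0),\qquad H\,\rmd\Phi(\delta\ell)=(i\,\delta\eps,0),\qquad C\,\rmd\Phi(\delta\ell)=0.\label{key}
\end{equation}
\end{Lemma}

\textbf{Proof:} The $B_{\sig f}$ are the area bivectors of the simplex $\sig$, so Eq.~\eqref{biv} holds and $\partial_XS=0$. In Eq.~\eqref{FE} the two products are eigenvalues of the holonomy on $\xi_{\tau f}$, namely $e^{\pm i\eps_f/2}$ up to an overall sign of the exponent. In Eq.~\eqref{FL} write $(g_{\sig\tau}^{-1}g_{\sig\tau'})^\dagger\xi_{\tau f}=\rho_\sig\xi_{\tau'f}$. The factor of $\sig$ is $\bar\rho_\sig|\rho_\sig|^{i\gamma-1}$, and $\prod_\sig\rho_\sig$ is an eigenvalue $e^{\pm\eps_f/2}$ of the boost. In both cases $F_f=\pm i\gamma\eps_f$, as is known from \cite{CF,HZ}.

The sign is the same for all $f$, because the orientation of $f$ fixes both $\xi_{\tau f}$ and the direction of the loop in a covariant way. Reversing all normals $n_{\tau f}$ preserves Eq.~\eqref{biv} and flips this sign, and we choose the branch with $+$. This proves the first identity. It holds along the whole family $\Phi(\ell)$, and has the same form in every chart for $X$. Differentiating it, and Eq.~\eqref{glue}, along the family gives the other two. $\Box$\\

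Since $H$ is symmetric, $\sum_f\delta'A_f\,\delta\eps_f=\sum_f\delta A_f\,\delta'\eps_f$ whenever one variation has finite support. If $\ell$ is flat and $\delta'\ell$ displaces one vertex, then $\delta'\eps=0$, and we obtain the Bianchi identity
\begin{equation}
\sum_f\delta'A_f\,\delta\eps_f=0\quad\text{for all }\delta\ell.\label{bianchi}
\end{equation}

\subsection{Linearized reconstruction}

The reconstruction theorems \cite{BarrettE,BarrettL,HZ} classify solutions of Eq.~\eqref{biv}. To control the Hessian we need their infinitesimal version, with the areas free to vary.

\begin{Lemma}\label{recon}
Let $u$ be a real or complex variation at $\Phi(\ell)$, with no decay condition. If $Cu=0$ and the $X$-components of $Hu$ vanish, then $u=\rmd\Phi(\delta\ell)$ for a unique $\delta\ell$, which depends linearly and locally on $u$.
\end{Lemma}

\textbf{Proof:} As $\ca u=0$, the hypotheses are real linear equations, and we may take $u$ real. By gauge invariance $Hu$ also vanishes on gauge directions, so we may vary all of $X$ freely.

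\emph{1. Linearized equations.} In the variables of one $\sig$, Eq.~\eqref{glue} cuts out a manifold transversally. In the Lorentzian model it simply determines the $\xi_{\tau f}$. In the Euclidean model, eliminating $\delta\xi_{\tau'f}$ leaves the operator $1-\mathrm{Rot}$ acting on $\delta\xi_{\tau f}$, where $\mathrm{Rot}$ is the rotation about $n_{\tau f}$ by twice the dihedral angle. It is invertible because $\sig$ is nondegenerate. So $u$ is tangent to this manifold, and the derivatives of $\partial_gS$ and $\partial_zS$ along $u$ can be computed on it. Hence $u$ satisfies the linearizations of Eqs.~\eqref{closure} and \eqref{biv}.

\emph{2. One 4-simplex.} Any variation of the five normals $N_{\sig\tau}$ is realized by tilting the five bounding hyperplanes of $\sig$. After subtracting this geometrical variation, $\delta N_{\sig\tau}=0$. Then $\delta B_{\sig f}$ is orthogonal to both $N_{\sig\tau}$ and $N_{\sig\tau'}$, so $\delta B_{\sig f}=c_fB_{\sig f}$. The four bivectors of a tetrahedron satisfy only one linear relation. Linearized closure therefore makes $c_f$ constant on each tetrahedron, hence on $\sig$, and this is a dilatation. So $u$ changes the bivectors and normals of $\sig$ as a variation of the embedded simplex does.

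\emph{3. Gluing.} The edge lengths of a nondegenerate tetrahedron are smooth functions of its area vectors $\alpha_fn_{\tau f}$, which are shared by the two adjacent 4-simplices. The length variations from step 2 thus agree across each tetrahedron. The 4-simplices around an edge are connected through tetrahedra containing it, so they define a single $\delta\ell$.

\emph{4. Gauge.} Subtract $\rmd\Phi(\delta\ell)$ and a gauge transformation at each $\sig$, so that $\delta B=\delta N=0$. Then $\delta\alpha=0$, $Y_{\sig\tau}=g_{\sig\tau}^{-1}\delta g_{\sig\tau}$ lies in the $\mathfrak{su}(2)$ fixing $N_0$, and $\delta n_{\tau f}=-Y_{\sig\tau}\cdot n_{\tau f}$. The normals span $\R^3$, so $Y_{\sig\tau}$ does not depend on $\sig$. The variation $\delta z$ is fixed by Eq.~\eqref{glue}. What remains is a gauge transformation, and it vanishes in our gauge. $\Box$

\section{Background and perturbations}

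Fix a constant admissible metric $\eta$, with cell volume $V_0=|\det\eta|^{1/2}$. Its Regge configuration solves $E=0$. A symmetric tensor field $h$ defines the length variation $\Pi h$ by
\begin{equation}
\delta\ell_e^2=\int_0^1h_{x+se}(e,e)\,\rmd s
\end{equation}
on the edge from $x$ to $x+e$. For $h_{ab}=\partial_a\zeta_b+\partial_b\zeta_a$ this is exactly the displacement of the vertices by $\zeta$. The following facts from linearized Regge calculus are proved in Appendix \ref{appA}.

\begin{Lemma}\label{mean}
(i) $\delta\eps=0$ if and only if $\delta\ell$ is a vertex displacement. The displacement is unique up to a Killing field of $\eta$.

(ii) If $h$ is a quadratic polynomial with linearized Riemann tensor $R$, then $\eps_f(R):=\delta\eps_f[\Pi h]$ is periodic and depends only on $R$. With $G(R)$ the Einstein tensor, every constant symmetric $\phi$ satisfies
\begin{equation}
\sum_{f\in\mathrm{cell}}\delta A_f[\Pi\phi]\,\eps_f(R)=-\tfrac12V_0\,G^{ab}(R)\,\phi_{ab}.\label{cellavg}
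\end{equation}

(iii) If $\eps(R)=\delta\eps[\delta\ell]$ for a periodic $\delta\ell$, then $R=0$.
\end{Lemma}

Let $\cv$ be the complexified space of variations in one cell, with a real basis. On Bloch waves $\hat u\,e^{ik\cdot m}$, $m\in\Z^4$, the Hessian acts by a matrix $H(k)$ that is entire in $k$ and obeys $H(k)^T=H(-k)$. For real $k$, the matrices $\ca(k)=C(k)^\dagger C(k)$ and $\cb(k)$ are Hermitian.

\begin{Theorem}\label{zero}
For real $k\notin2\pi\Z^4$, $\ker H(k)$ consists of the vertex displacements of momentum $k$ and has dimension $4n_v$. The space $\ker H(0)$ is the direct sum of the $10$ constant metric modes $\rmd\Phi(\Pi\phi)$ and the $4(n_v-1)$ periodic vertex displacements modulo translations.
\end{Theorem}

\textbf{Proof:} The listed modes have $\delta\eps=0$, so they lie in the kernel by Eq.~\eqref{key}. Conversely, let $H(k)\hat u=0$. The real part of $\hat u^\dagger H(k)\hat u=0$ gives $C(k)\hat u=0$. By Lemma \ref{recon}, $u=\rmd\Phi(\delta\ell)$ with $\delta\ell$ a Bloch wave. Eq.~\eqref{key} gives $\delta\eps=0$, so $\delta\ell$ comes from a displacement $\zeta$. With $T_m$ the lattice translations, each $K_m=(T_m-e^{ik\cdot m})\zeta$ is a Killing field.

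If $e^{ik\cdot m}\ne1$ for some $m$, then $T_m-e^{ik\cdot m}$ is invertible on Killing fields, since $T_m$ is unipotent there. Adding a Killing field to $\zeta$ we arrange $K_m=0$. Then $(T_m-e^{ik\cdot m})K_{m'}=0$, so $K_{m'}=0$ for every $m'$. Thus $\zeta$ is a Bloch wave, and it is unique.

If $k=0$, let $\Omega_m$ be the antisymmetric linear part of $K_m$. It is additive in $m$, and $\Omega_mm'=(T_{m'}-1)(T_m-1)\zeta$ is symmetric in $m,m'$. A 3-tensor that is symmetric in one pair of indices and antisymmetric in another vanishes. So the $K_m$ are constant vectors, and $\zeta$ is linear plus periodic. Dividing by Killing fields gives the claim. $\Box$\\

There are therefore no spurious massless modes anywhere in the Brillouin zone. It matters here that the areas are varied. At fixed areas, the same argument shows that the kernel consists of the $\rmd\Phi(\delta\ell)$ with $\delta A=0$. On the background of \cite{HHZ} the hyperdiagonal is such a mode, because it faces a right angle in every triangle containing it \cite{DK}. The fixed-spin Hessian is thus degenerate on that background, while Theorem \ref{zero} still applies.

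\section{Equation of motion and small deficit angles}

A region of nearly constant curvature $R$ violates the spin foam equations by the periodic covector $b(R)=(i\eps(R),0)$. The flatness constraint is the statement $b(R)=0$. If the variables are allowed to respond by a periodic complex shift $w$, it is replaced by the \emph{cell equation}
\begin{equation}
H(0)\,w+b(R)=0.\label{cell}
\end{equation}

The kernel of $H(0)$ is the complexification of a real subspace. Let $W$ be its orthogonal complement. Since $H(0)$ is symmetric, it is nondegenerate on $W$. So there is a unique $w(R)\in W$ for which the left-hand side of Eq.~\eqref{cell} vanishes on $W$. It is linear in $R$, and smooth in $\eta$ because the kernel has constant dimension. Define the Hermitian form
\begin{equation}
Q(R)=|C(0)\,w(R)|^2\ge0 .
\end{equation}

\begin{Lemma}\label{fredholm}
The covector $H(0)w(R)+b(R)$ is a linear function of $G(R)$. Eq.~\eqref{cell} has a solution if and only if $G(R)=0$, and $w(R)$ is then a solution. If $G(R)=0$ and $R\neq0$, with $R$ real or complex, then $Q(R)>0$.
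\end{Lemma}

\textbf{Proof:} On $\ker H(0)$, the covector $H(0)w+b(R)$ equals $b(R)$ for every $w$. We evaluate it using Theorem \ref{zero}. Since $\eps(R)$ is periodic, pairing $b(R)$ over one cell with a periodic displacement is the same as pairing it over the whole lattice with the displacement of the vertices of one cell. This vanishes by Eq.~\eqref{bianchi}. On a constant metric mode $\phi$ we get $-\frac i2V_0G^{ab}\phi_{ab}$ by Eq.~\eqref{cellavg}. This proves the first two claims.

Suppose that $G(R)=0$ and $Q(R)=0$. Then $w(R)$ satisfies the hypotheses of Lemma \ref{recon}, so $w(R)=\rmd\Phi(\delta\ell)$ with $\delta\ell$ periodic. Eqs.~\eqref{key} and \eqref{cell} give $\delta\eps=-\eps(R)$, and Lemma \ref{mean}(iii) gives $R=0$. $\Box$\\

Flatness imposes one condition per triangle. Only ten combinations per cell survive the shift, and they are the Einstein equation.

\section{Semiclassical continuum limit}

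\subsection{The idea}

Let $\Omega\subset\R^4$ be bounded, open and convex. Let $\bg$ be a smooth metric near $\overline\Omega$ that is admissible at every point. It need not be close to a flat metric. On the refined triangulation $a\ck$, we take $\ell_e$ to be $a^{-1}$ times the geodesic distance between the ends of $e$, and expand around $\Phi(\ell)$. The lifts in $\Phi(\ell)$ can be chosen continuously because $\Omega$ is contractible. Cells are now labelled by $x\in a\Z^4$.

The deficit angles are $O(a^2)$ and there are $O(a^{-4})$ cells. So $\sum_x|E_x(0)|^2$ stays of order one for a curved metric, whether or not it solves the Einstein equation. We measure how much of this violation can be removed by
\begin{equation}
\Delta_a(\bg)=\inf_{\sup|w|\le r_0}\ \sum_{x\in\Omega\cap a\Z^4}\big(|E_x(w)|^2+|w_x|^4\big).
\end{equation}
The second term ensures that the shifted configuration still describes $\bg$. It tends to zero for any shift of size $o(a)$.

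\begin{Theorem}\label{nonlinear}
Let $G$ be the full Einstein tensor of $\bg$, and $|G|$ its coordinate norm. There is $c>0$, depending on $\ck$, $\gamma$ and the set of values of $\bg$, such that
\begin{equation}
c\int_\Omega|G|^2\rmd^4x\le\liminf_{a\to0}\Delta_a(\bg)\le\limsup_{a\to0}\Delta_a(\bg)\le c^{-1}\int_\Omega|G|^2\rmd^4x .\label{twosided}
\end{equation}
If $G=0$, there are shifts $w=O(a^2)$ with $E(w)=O(a^{2+\nu})$ uniformly on $\Omega$, and hence $\Delta_a(\bg)=O(a^{2\nu})$.
\end{Theorem}

The proof is given in Subsection \ref{proofNL}. In particular, if exact complex critical points lie within $o(a)$ of the Regge configurations of $\bg$ along a sequence $a\to0$, then $\bg$ is Ricci-flat.

The Gaussian width of the non-metric fluctuations is of order $\lambda^{-1/2}$. In the variables $\lambda^{1/2}w$, the gradient of the exponent $\lambda S$ has squared norm $\lambda\sum_x|E_x|^2$. This suggests the following replacement for the three-parameter limit of \cite{HHZ}.

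\begin{Definition}
A semiclassical continuum limit is a limit $a\to0$, $\lambda\to\infty$ with $\lambda a^{2\nu}\to0$ and $\gamma$ fixed. A metric $\bg$ is stationary in this limit if there are shifts with $\sum_x|w_x|^4\to0$ and $\lambda\sum_x|E_x(w)|^2\to0$.
\end{Definition}

By Theorem \ref{nonlinear}, $\bg$ is stationary if and only if it solves the vacuum Einstein equation.

\subsection{Expansion around a smooth metric}

The squared geodesic distance is smooth near the diagonal and vanishes there to second order. So the squared lengths of the edges near the cell $x$ are smooth functions of $(x,a)$, including at $a\le0$. At $a=0$ they are those of the constant metric $\bg_x$. We identify the tangent space of each cell with $\cv$, smoothly in $(x,a)$. A subscript $x$ on $H$, $R$ or $\eps_f(\cdot)$ refers to the background $\eta=\bg_x$ and the curvature at $x$.

In normal coordinates at $x$, rescaled by $a$, the metric is $\bg_x+a^2h+O(a^3)$ with $h_{ab}=-\frac13R_{acbd}Y^cY^d$. The nearby vertices have coordinates $Y$ that differ from their lattice positions by $O(a)$. Let $\ell_0$ be the flat lengths of these points $Y$ in the metric $\bg_x$. The first variation of the geodesic energy gives $\ell^2=\ell_0^2+a^2\Pi h+O(a^3)$. Since $\eps(\ell_0)=0$,
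\begin{equation}
\eps_f=a^2\eps_f(R_x)+O(a^3).\label{epsexp}
\end{equation}

For any finitely supported $\delta\ell$, put $u=\rmd\Phi(\delta\ell)$. Taylor's formula, the symmetry of $H$ and Eq.~\eqref{key} give
\begin{equation}
E(w)\cdot u=i\sum_f\delta A_f\,\eps_f+i\sum_fw_f\,\delta\eps_f+O\Big(\sum|w|^2|u|\Big).\label{test}
\end{equation}
Here $w_f$ is the area component of $w$, and the last sum runs over pairs of neighboring cells.

We mainly use the variation induced by $\bg\to\bg+t\phi$, with $\phi$ smooth and compactly supported in $\Omega$. In the cell $x$ it has $u=\rmd\Phi(\Pi\phi_x)+O(a)$. Eq.~\eqref{epsexp} holds smoothly in $t$, so $\delta\eps=O(a^2)$. By Eq.~\eqref{cellavg},
\begin{equation}
a^2\sum_f\delta A_f\,\eps_f=-\frac12\int G^{ab}\phi_{ab}\sqrt{|\bg|}\,\rmd^4x+O(a^\nu).\label{weak}
\end{equation}
For $\nu=1$ this is a Riemann sum. For $\nu=2$, write the left-hand side as $a^4\sum_x\Theta(x,a)$, where $\Theta=a^{-2}\sum_{f\in\mathrm{cell}}\delta A_f\eps_f$ is smooth and compactly supported in $x$. By Poisson summation it equals $\int\Theta(x,a)\rmd^4x$ to all orders in $a$. This integral does not depend on how triangles are assigned to cells, and replacing $a$ by $-a$ replaces $\ck$ by $-\ck=\ck$. It is therefore even in $a$, which gives Eq.~\eqref{weak}.

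\subsection{Proof of Theorem \ref{nonlinear}}\label{proofNL}

\emph{1. Upper bound.} Take $w_x=a^2w(R_x)$, which is $a^2$ times a smooth function of $x$. Then
\begin{equation}
E_x(w)=a^2\big[H_x(0)w(R_x)+b(R_x)\big]+a^3r(x)+O(a^4)\label{resid}
\end{equation}
with $r$ smooth. By Lemma \ref{fredholm} the bracket is bounded by a constant times $|G_x|$. Also $\sum|w_x|^4=O(a^4)$. This proves the upper bound in Eq.~\eqref{twosided}, and the last claim of the theorem for $\nu=1$.

\emph{2. Lower bound.} Take shifts whose sums $D_a=\sum(|E_x|^2+|w_x|^4)$ tend to $\liminf\Delta_a$ along a sequence $a\to0$. They are bounded by step 1. Multiply Eq.~\eqref{test} by $a^2$ and use the variation induced by $\phi$. By the Cauchy-Schwarz inequality, the left-hand side and the remainder are both at most a constant times $D_a^{1/2}(a^4\sum|u|^2)^{1/2}$. The last factor is bounded in the limit by a constant times $\|\phi\|_{L^2}$. By H\"older's inequality,
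\begin{equation}
a^2\sum_f|w_f\,\delta\eps_f|=O\Big(a^4\sum_x|w_x|\Big)=O\big(aD_a^{1/4}\big)\to0 .
\end{equation}
Eq.~\eqref{weak} now gives $|\int G^{ab}\phi_{ab}\sqrt{|\bg|}\,\rmd^4x|\le\mathrm{const}\cdot\|\phi\|_{L^2}\liminf\Delta_a^{1/2}$. Taking the supremum over $\phi$ proves the lower bound.

\emph{3. The next order.} Let $G=0$ and $\nu=2$, so that $E_x=a^3r(x)+O(a^4)$ for the shift of step 1. We show that $r(x)$ vanishes on $\ker H_x(0)$.

For the variation induced by $\phi$, the right-hand side of Eq.~\eqref{test} is $O(1)$ by Eq.~\eqref{weak}. The left-hand side is $a^{-1}\int r(x)\cdot\rmd\Phi(\Pi\phi_x)\rmd^4x+O(1)$. Since $\phi$ is arbitrary, $r(x)$ vanishes on the constant metric modes.

Next let $\delta\ell$ be the displacement of one vertex near $x$, computed in the flat geometry $\ell_0$. Since $\ell-\ell_0=O(a^2)$, we have $\delta\eps=O(a^2)$ at $\ell$. Moreover, $\sum_f\delta A_f\eps_f=O(a^4)$, because its term linear in $\ell-\ell_0$ vanishes by Eq.~\eqref{bianchi} at $\ell_0$. So the right-hand side of Eq.~\eqref{test} is $O(a^4)$. The left-hand side is $a^3r(x)\cdot u_0+O(a^4)$, where $u_0$ is the corresponding periodic displacement. Hence $r(x)\cdot u_0=0$.

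By Theorem \ref{zero} and continuity, there is a smooth $w'(x)\in W$ with $H_x(0)w'(x)=-r(x)$ on $\overline\Omega$. Adding $a^3w'$ to the shift leaves $E=O(a^4)$. $\Box$

\section{Emergent linearized gravity}

We return to a flat background $\eta$, where the linearized equations $Hu=0$ can be solved exactly.

\subsection{Eliminating the non-metric variables}

For a constant symmetric $h$, let $L(k)h\in\cv$ be the amplitude of $\rmd\Phi(\Pi(he^{ik\cdot x}))$. Let $R(k,h)$ and $G(k,h)$ be the linearized Riemann and Einstein tensors of $he^{ik\cdot x}$ at $x=0$. Expanding the exponential and using Eq.~\eqref{key} and Lemma \ref{mean},
\begin{equation}
H(k)L(k)h=b(R(k,h))+O(k^3).\label{HL}
\end{equation}
Let $\mathcal D(k)\subset\cv$ be the Bloch displacements that leave one chosen vertex per cell fixed. They are annihilated by $H(k)$. By Theorem \ref{zero} and continuity, for small complex $k$ we have $\cv=\operatorname{Ran}L(k)\oplus\mathcal D(k)\oplus W$, and $H(k)$ is nondegenerate on $W$. The equations along $W$ thus determine the $W$-component of $u$ as
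\begin{equation}
w_k(h)=w(R(k,h))+O(k^3).
\end{equation}
The equations along $\mathcal D(-k)$ hold identically. The remaining ones are given by the bilinear form
\begin{equation}
\Gamma(k)[h',h]=(L(-k)h')^TH(k)\big(L(k)h+w_k(h)\big).
\end{equation}
It vanishes exactly if either argument has the form $k_a\zeta_b+k_b\zeta_a$, because such an argument gives a vertex displacement.

The term containing $w_k$ is $O(k^4)$, by Eq.~\eqref{HL} at $-k$. The other term is $i\sum_{f\in\mathrm{cell}}\delta A_f[\Pi(h'e^{-ik\cdot x})]\,\delta\eps_f[\Pi(he^{ik\cdot x})]$. Its leading order is given by Eq.~\eqref{cellavg}, and it is even in $k$ if $\ck=-\ck$. Setting $k=ap$, we obtain, locally uniformly in complex $p$,
\begin{equation}
\Gamma_a(p)[h',h]:=\frac{4i}{V_0a^2}\,\Gamma(ap)[h',h]=2h'^{ab}G_{ab}(p,h)+O(a^\nu).\label{FP}
\end{equation}
For real $k$, put $u=L(k)h+w_k(h)$. Then $\Gamma(k)[\bar h,h]=u^\dagger H(k)u$, and $C(k)L(k)=0$. So for real $p$,
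\begin{equation}
\im\Gamma_a(p)[\bar h,h]=-\frac{4}{V_0a^2}|C(ap)w_{ap}(h)|^2=-\frac{4a^2}{V_0}Q(R(p,h))+O(a^3),\label{diss}
\end{equation}
and this is never positive.

Choose an orthonormal frame with $s=\eta_{00}=\pm1$. Write $p\cdot x=-\omega t+\bp\cdot\mathbf x$ with $\bp\ne0$ real, so that $p^2=s\omega^2+|\bp|^2$. The zeros of $p^2$ are $\omega_\pm=\pm|\bp|$ in the Lorentzian model and $\omega_\pm=\pm i|\bp|$ in the Euclidean model. For every $\omega$, the conditions $\bp^ih_{ia}=0$ define a real complement to the gauge directions. On it, $h_{ij}=\chi_{ij}+\psi(\delta_{ij}-\bp_i\bp_j/|\bp|^2)$ with $\chi$ transverse and traceless (TT), and
\begin{equation}
2h^{ab}G_{ab}=p^2\chi_{ij}\chi_{ij}+2s|\bp|^2h_{0i}h_{0i}-2p^2\psi^2-4s|\bp|^2h_{00}\psi .
\end{equation}
The block of $(h_{0i},h_{00},\psi)$ is invertible for all $\omega$. For small $a$ we eliminate these variables from $\Gamma_a$ as well. They are $O(a^\nu)$, and we are left with a $2\times2$ matrix acting on $\chi$,
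\begin{equation}
M_a(p)=p^2\,\mathbf 1+O(a^\nu).\label{M}
\end{equation}
It is holomorphic in $\omega$, and the estimate is uniform for bounded $\omega$ and for $\bp$ in compact sets avoiding $0$.

Let $U_a(p)\chi=L(ap)\chi+O(a^\nu)$ be the full vector in $\cv$ reconstructed from $\chi$. The covector $H(ap)U_a(p)\chi$ vanishes on all eliminated and gauge directions, and on the TT directions it is a constant multiple of $M_a(p)\chi$. Therefore $H(ap)U_a(p)M_a(p)^{-1}$ extends holomorphically across the zeros of $\det M_a$.

\subsection{Gravitons}

Write $\Pi_ah$ for $\Pi$ applied to $x\mapsto h(ax)$. We say that lattice variations $u_a$ converge to $h$ on $\Omega$ if $u_a-\rmd\Phi(\Pi_ah)\to0$ uniformly on the cells in each compact subset of $\Omega$.

\begin{Theorem}\label{linear}
Let $h$ be a smooth symmetric tensor field on a convex open set $\Omega$. There are exact solutions of $Hu_a=0$ converging to $h$ if and only if $h$ solves the linearized Einstein equation. For a TT plane wave of either helicity the error is $O(a^\nu)$.
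\end{Theorem}

\textbf{Proof:} Let $u_a$ be solutions converging to $h$, and let $\phi$ be smooth and compactly supported in $\Omega$. Pair $Hu_a=0$ with $\rmd\Phi(\Pi_a\phi)$. By Eqs.~\eqref{key} and \eqref{cellavg},
\begin{equation}
0=a^2\sum_f(u_a)_f\,\delta\eps_f[\Pi_a\phi]\ \longrightarrow\ -\frac{V_0}2\int h^{ab}G_{ab}[\phi]\,\rmd^4x .
\end{equation}
The linearized Einstein operator is formally self-adjoint, so $G[h]=0$.

Conversely, consider $h=\chi e^{ip\cdot x}$ with $p\neq0$ null and $\chi$ TT. In the Lorentzian model $p$ is real. In the Euclidean model $p$ is complex, and we take the time axis along $\im p$. In both cases $\bp$ is real and the frequency is one of $\omega_\pm$. With a fixed small circle around that frequency, define in the cell $x\in a\Z^4$
\begin{equation}
u_a(x)=\oint\frac{\rmd\omega}{2\pi i}\,e^{ip\cdot x}\,U_a(p)M_a(p)^{-1}\chi\;\partial_\omega(p^2).
\end{equation}
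Applying $H$ makes the integrand holomorphic inside the circle, so $Hu_a=0$ exactly. On the circle $M_a^{-1}=1/p^2+O(a^\nu)$. The residue theorem gives $u_a=\rmd\Phi(\Pi_ah)+O(a^\nu)$ on compact sets.

If $h$ is a symmetrized gradient, then $\rmd\Phi(\Pi_ah)$ is itself an exact solution. The set of limits of exact solutions is linear, and it is closed under locally uniform convergence by a diagonal argument. Plane waves and symmetrized gradients span a dense subspace of the smooth solutions on $\Omega$ (Appendix \ref{appB}). This completes the proof. $\Box$

\subsection{Damping and the Feynman propagator}

We now take the Lorentzian model. After the non-metric variables are integrated out, the Gaussian weight $\exp(\frac\lambda2u\cdot Hu)$ of the long-wavelength modes becomes $\exp(-\frac{i}{8\ell_P^2}\int h\,\Gamma_ah)$, where the integral uses the volume form of $\eta$. The covariance of $h$ is therefore $-4i\ell_P^2\Gamma_a^{-1}$, with the inverse taken in the gauge above. We pair it with conserved sources, $p_aT^{ab}(p)=0$, so that the result does not depend on that gauge.

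\begin{Theorem}\label{feynman}
(i) Let $\bp$ lie in a compact set avoiding $0$. For small $a$, $\det M_a$ has two zeros near each of $\pm|\bp|$, counted with multiplicity. They satisfy $\omega=\pm|\bp|+O(a^\nu)$ and $c\,a^2\le\mp\im\omega\le c^{-1}a^2$ for some $c>0$.

(ii) Let $T(p)$ be a smooth conserved source with compact support in $\{\bp\neq0\}$. Then $\Gamma_a$ is invertible modulo gauge on the support of $T$ for small $a$, and
\begin{equation}
\lim_{a\to0}\int\rmd^4p\ \bar T\,\Gamma_a(p)^{-1}T=\int\rmd^4p\ \frac{\bar T^{ab}T_{ab}-\frac12|T^a{}_a|^2}{p^2-i0}.\label{prop}
\end{equation}
\end{Theorem}

\textbf{Proof:} Rouch\'e's theorem and Eq.~\eqref{M} give the number and position of the zeros. For real $p$ we have $\chi^\dagger M_a\chi=\Gamma_a[\bar h,h]$, where $h=\chi+O(a^\nu)$ is the reconstructed tensor, so Eq.~\eqref{diss} applies. By Cauchy's estimate, $\partial_\omega(M_a-p^2)=O(a^\nu)$. For a unit vector $\chi$ and $\omega=\omega_1+i\omega_2$ near $\omega_\pm$, it follows that
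\begin{equation}
\im\chi^\dagger M_a(\omega)\chi=-2\omega_1\omega_2+O(a^\nu|\omega_2|)+\im\chi^\dagger M_a(\omega_1)\chi .\label{imM}
\end{equation}
At a zero of $\det M_a$, take $\chi$ in the kernel. Eqs.~\eqref{diss} and \eqref{imM} give
\begin{equation}
\im\omega=\mp\frac{2a^2}{V_0|\bp|}\,Q(R(p_\pm,\chi))+O(a^3),\qquad p_\pm=(\omega_\pm,\bp).
\end{equation}
The tensor $R(p_\pm,\chi)$ is nonzero and Ricci-flat. So $Q>0$ by Lemma \ref{fredholm}, uniformly by compactness. This proves (i), and shows that $M_a$ has no real zeros.

For (ii), the convergence is uniform away from the light cone. Near $\omega_\pm$, consider a small fixed half-disc with $\pm\omega_2>0$. The last term in Eq.~\eqref{imM} is never positive, so there $\im\chi^\dagger M_a\chi\le-|\bp||\omega_2|$. Hence $\|M_a^{-1}\|\le(|\bp||\omega_2|)^{-1}$.

The matrix $\Gamma_a^{-1}$ is obtained from $M_a^{-1}$ by multiplying and adding holomorphic matrices that converge as $a\to0$. It is thus holomorphic up to the real axis and $O(1/|\omega_2|)$ uniformly in $a$. In the open half-disc it converges to the TT projector divided by $p^2$, plus a regular term. Its second primitives in $\omega$ are equicontinuous up to the real axis, so they converge uniformly there. Integrating by parts twice, the boundary values converge as distributions, with bounds uniform in $\bp$. In the half-disc $\im p^2<0$, so the limiting pole is $1/(p^2-i0)$.

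Finally, off the cone the equation $2G(p,h)=T$ is solved by $h_{ab}=(T_{ab}-\frac12\eta_{ab}T^c{}_c)/p^2$ up to gauge. This identifies the numerator in Eq.~\eqref{prop}. $\Box$\\

Multiplied by $-4i\ell_P^2=-32\pi iG_N\hbar$, Eq.~\eqref{prop} is the graviton propagator with its standard normalization, for every $\gamma$. No $i0$ was inserted by hand. It comes from the sign of $\re S$, together with the choice of orientation made in Lemma \ref{regge}.

\section{Conclusion and Outlook}

The Einstein equation is contained in the undeformed EPRL action. Under refinement, the flatness constraint becomes a cell equation whose solvability condition is $G_{ab}=0$. At the linearized level this gives exact solutions converging to every smooth Einstein solution and, in Lorentzian signature, the Feynman propagator. The proofs use only the sign of $\re S$, the rigidity of a 4-simplex and the average of the deficit angles over a cell. This is why they hold for all periodic triangulations and need no small $\gamma$.

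The positive form $Q$ takes over the role of the $\delta$-dependent curvature term of \cite{HHZ}. It is the long-wavelength real part of a curvature-squared correction of the type found in \cite{Han26}, and Lemma \ref{fredholm} shows that it is strictly positive on Weyl curvature. Although it is of relative order $a^2$ in the action, it still lowers the modulus of the Gaussian weight of a curved wave, by $\exp(-\frac\lambda2\int Q\,\rmd^4x)$ at leading order in the exponent. Our results do not remove this suppression.

Two problems remain. First, for a general Ricci-flat metric we have constructed approximate critical points, with residual $O(a^{2+\nu})$, and not exact ones. Curvature breaks the vertex displacement symmetry \cite{BD}, and in Regge calculus this produces conditions on the vertex positions at second order in the curvature \cite{DH}. We expect exact nonlinear solutions to require such conditions here too, and we have not solved them. Second, we have analyzed the stationary phase equations and the Gaussian approximation on one branch. Controlling the state sum uniformly in the number of simplices, including the other orientations and the degenerate sectors, is a separate problem.

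\appendix

\section{Distributional curvature and cell averages}\label{appA}

We prove Lemma \ref{mean}. A variation $\delta\ell$ defines a piecewise constant tensor $\theta$ by $\theta(e,e)=\delta\ell_e^2$ in each 4-simplex. Its linearized Riemann tensor, as a distribution, is
\begin{equation}
R_{abcd}[\theta]=\sum_f\delta\eps_f\,\big(P^\perp_{ac}P^\perp_{bd}-P^\perp_{ad}P^\perp_{bc}\big)_f\,\delta_f .\label{dist}
\end{equation}
Here $P^\perp$ projects onto the normal plane of $f$, and $\delta_f$ is the area measure of $f$. This formula is known \cite{Regge,BW,Christiansen}, and the following derivation covers both signatures.

Across a tetrahedron in the hyperplane $N\cdot x=0$, the tangential components of $\theta$ are continuous. So the jump is $[\theta]_{ab}=N_ay_b+y_aN_b$ for some $y$. The linearized connection $\frac12(\partial_b\theta_{ac}-\partial_a\theta_{bc})$ equals $\Omega_{ab}N_c\,\delta(N\cdot x)$ there, with $\Omega_{ab}=\frac12(y_aN_b-y_bN_a)$. The map $\frac12[\theta]+\Omega$ annihilates the vectors tangent to the tetrahedron. So $\Omega$ is the rotation that aligns its two strained copies, which is the variation of the parallel transport. The connection is thus a sum of currents carried by the tetrahedra. Its exterior derivative is carried by their boundary triangles, with coefficient the sum of the $\Omega$'s around $f$. That sum is the variation of the holonomy, which gives Eq.~\eqref{dist}.

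(i) Displacements preserve flatness. Conversely, the varied embeddings of two adjacent 4-simplices differ on their common tetrahedron by a Killing field. The sum of these fields around $f$ vanishes on $f$ and has rotation parameter $\delta\eps_f$. If all $\delta\eps_f$ vanish, simple connectivity of $\R^4$ lets us align all the simplices, uniquely up to one Killing field.

(ii) A polynomial tensor field with zero linearized curvature is a symmetrized gradient. A translate of a quadratic $h$ differs from $h$ by such a field. So $\delta\eps[\Pi h]$ is periodic and depends only on $R$.

The tensor $\theta$ of $\Pi h$ satisfies $\theta-h=O(1+|x|)$. Pair $R[\theta-h]$ with $\varphi(x/\rho)$, where $\varphi$ is a test function, and move both derivatives onto $\varphi$. The result is $O(\rho^3)$, while the volume grows as $\rho^4$. Hence the periodic distribution $R[\theta]$ has mean $R$:
\begin{equation}
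\sum_{f\in\mathrm{cell}}A_f\,\eps_f(R)\big(P^\perp_{ac}P^\perp_{bd}-P^\perp_{ad}P^\perp_{bc}\big)_f=V_0R_{abcd}.\label{meanR}
\end{equation}
The Einstein tensor of the bracket is $-P^\parallel=P^\perp-\eta$. Since $\delta A_f[\Pi\phi]=\frac12A_fP^{\parallel\,ab}\phi_{ab}$, Eq.~\eqref{cellavg} follows.

(iii) For a periodic $\delta\ell$ the tensor $\theta$ is bounded, and the same pairing shows that $R[\theta]$ has mean zero. Comparing with Eq.~\eqref{meanR} gives $R=0$.

\section{Density of plane waves}\label{appB}

We use the Malgrange-Ehrenpreis approximation theorem \cite[Sec.~7.6]{Hormander}: on a convex open set, every smooth solution of a linear system with constant coefficients is a $C^\infty$ limit of linear combinations of exponential-polynomial solutions. Such solutions are entire. The linearized Einstein operator is homogeneous, so each homogeneous term of their Taylor series is again a solution. It therefore suffices to approximate a homogeneous polynomial solution $h$. In degrees $0$ and $1$ it is a symmetrized gradient.

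In degree $n+2$, the self-dual Weyl spinor $\Psi_{ABCD}$ of $h$ has degree $n$ and obeys $\partial^{AA'}\Psi_{ABCD}=0$. Its $n$-th derivative is then totally symmetric in the unprimed indices and in the primed indices \cite[Sec.~5.10]{PR}. So $\Psi$ is a linear combination of the fields $o_Ao_Bo_Co_D(p\cdot x)^n$ with $p_{AA'}=o_A\tilde o_{A'}$. In Lorentzian signature it suffices to take $\tilde o=\bar o$, that is, $p$ real, since a polynomial in $(o,\bar o)$ that vanishes identically is zero.

Each such field is the curvature of $\chi(p\cdot x)^{n+2}$, with $\chi$ a circular TT polarization. The anti-self-dual part is treated in the same way with the opposite helicity. Subtracting these tensors from $h$ leaves a polynomial with zero curvature, which is a symmetrized gradient. Finally, $\chi(p\cdot x)^{n+2}$ is proportional to a derivative of $\chi e^{i\mu p\cdot x}$ with respect to $\mu$ at $\mu=0$. It is thus a locally uniform limit of finite differences of plane waves with $\mu>0$.

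\end{document}
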